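\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\kk{\Bbbk}
\newcommand\ox{\otimes}
\DeclareMathOperator\Hy{H}
\DeclareMathOperator\E{E}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\Vir{Vir}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The super Jordan plane and the Virasoro algebra\\ through a commutative subalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reca and Solotar showed that the first Hochschild cohomology space of the super Jordan plane $A$ is a Lie subalgebra of the Virasoro algebra, and that the higher ones are built from intermediate series modules. We give a short proof, based on the fact that from degree two on the cohomology of $A$, with its product and bracket, is that of a commutative subalgebra $\kk[t,x]/(x^2)$. The same comparison gives the Yoneda algebras of $A$ and of its bosonization.
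\end{abstract}

\section{Introduction}

The Lie structure of Hochschild cohomology is usually hard to reach, because it is defined on the bar resolution while the cohomology is computed from a smaller one. For the super Jordan plane
\[
A=\kk\langle x,y\rangle/(x^2,\ y^2x-xy^2-xyx),
\]
Reca and Solotar \cite{RS} carried out the translation between the two and found part of the Virasoro algebra. The purpose of this article is to give a simpler proof of their three main theorems, which we state as follows. The notation is explained below.

\begin{thmx}\label{A}
The Lie algebra $\Hy^1(A,A)$ is isomorphic to $\Vir^+\oplus\mathfrak h$. For each $p\geq1$ there are an isomorphism and an exact sequence of modules over this Lie algebra,
\[
\Hy^{2p}(A,A)\cong V^+_{-2p,-p}\oplus V^+_{1-2p,-p},\qquad
0\to V^+_{-2p,-p}\to\Hy^{2p+1}(A,A)\to V^+_{-2p-1,-p-1}\to0 .
\]
\end{thmx}

\begin{thmx}\label{B}
The Yoneda algebra $\E(A)$ is presented by generators $\eta,\omega_1$ of degree one and $\omega_2$ of degree two, with relations
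\[
\omega_1^2=\omega_1\eta=\eta\omega_1=\omega_1\omega_2=\omega_2\omega_1=\omega_2^2=\omega_2\eta+\eta\omega_2=0 .
\]
In particular $A$ is $\mathcal K_2$.
\end{thmx}

\begin{thmx}\label{C}
The Yoneda algebra of the bosonization $A\#\kk\ZZ$ is the free graded commutative algebra on three generators of degrees one, two and three. In particular $A\#\kk\ZZ$ is not $\mathcal K_2$.
\end{thmx}

The algebra $A$ is a Nichols algebra introduced in \cite{AAH}. We write $\E(A)=\Ext_A^\bullet(\kk,\kk)=\Hy^\bullet(A,\kk)$, and $\mathcal K_2$ means that the Yoneda algebra is generated in degrees one and two \cite{CaSh}. The Virasoro algebra has a basis formed by a central element $C$ and elements $L_n$, $n\in\ZZ$, with
\[
[L_m,L_n]=(n-m)L_{m+n}+\delta_{m,-n}\tfrac{m^3-m}{12}\,C .
\]
The subalgebra $\Vir^+\oplus\mathfrak h$ is spanned by $C$ and the $L_n$ with $n\geq0$, and the last term vanishes on it. Its intermediate series module $V^+_{a,b}$ has basis $\{v_n\}_{n\geq0}$, with $Cv_n=0$ and $L_mv_n=(n+am+b)v_{n+m}$.

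To our knowledge, the only earlier proof of these theorems is the one in \cite{RS}. It constructs the minimal bimodule resolution of $A$, computes a spectral sequence on a PBW basis, builds comparison maps with the bar resolution, and lifts four derivations to the minimal resolution. We need none of these steps. Put $t=(y-x)y$. Modulo $x^2$, the cubic relation says exactly that $t$ commutes with $x$:
\begin{equation}\label{pres}
A=\kk\langle x,y\rangle/(x^2,\ [t,x]).
\end{equation}
The elements $t$ and $x$ generate a subalgebra $B=\kk[t,x]/(x^2)$, and we prove that the natural maps
\begin{equation}\label{zigzag}
\Hy^n(A,A)\longrightarrow\Hy^n(B,A)\longleftarrow\Hy^n(B,B)
\end{equation}
are bijective for $n\geq2$. Both maps are defined on the bar complex, so products and brackets can be read off in $B$. The derivation corresponding to $L_m$ restricts to the vector field $t^{m+1}\partial_t+(m+\frac12)t^m x\partial_x$, and this accounts for the intermediate series modules. We recover the cup product along the way. The splitting of $\Hy^{2p}(A,A)$ in Theorem \ref{A} slightly refines \cite{RS}, where the two summands appear as a submodule and a quotient. Hochschild homology, which is also computed in \cite{RS} but plays no role in the three theorems, is not treated here.

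Several ingredients come from earlier work. The derivations $c$ and $s_n$ below are those of \cite{RS}. The element $t$ and the fact that it commutes with $x$ appear in the study of automorphisms by de Araujo, Bagio, Baltazar, Santana and Vinciguerra \cite{ABBSV}. The normal element $xy+yx$ is the main tool of \cite{Lu}. Lemma \ref{basis} is a variant of the description of $A$ as a module over a Jordan plane in \cite{ABDF,AD}, and \cite{AD} notes that $\kk[x]/(x^2)$ is a bimodule summand of $A$. The center of $A$ is determined in \cite{RS,AD,Lu}. Comparing an algebra with a subalgebra in high degrees is the idea behind the Jacobi--Zariski sequences of \cite{Ka,CLMS}. Our proofs use no result from the papers cited in this paragraph.

The article is arranged as follows. Section \ref{resolution} contains the computations in $A$ on which the rest depends. In Section \ref{cohomology} we find a basis of $\Hy^1(A,A)$ and prove that the maps \eqref{zigzag} are bijective. Section \ref{product} describes the cup product. Theorem \ref{A} is proved in Sections \ref{lie} and \ref{modules}, Theorem \ref{B} in Section \ref{yoneda}, and Theorem \ref{C} in Section \ref{smash}.

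The field $\kk$ is any field of characteristic zero, and $A$ is graded by $\deg x=\deg y=1$. General facts on Hochschild cohomology are stated where they are used and can be found in \cite{W}.

\section{Commutation rules and a short resolution}\label{resolution}

The rewriting rules $x^2\to0$ and $y^2x\to xy^2+xyx$ have two ambiguities, $x^3$ and $y^2x^2$, and each reduces to zero in both ways. By the Diamond Lemma \cite{Be}, the words $x^a(yx)^by^c$ with $a\leq1$ form a basis of $A$, the PBW basis of \cite{AAH}. All we use from this is that $A$ has Hilbert series $(1-q)^{-2}$.

Set $z=xy+yx$. Then $x$ commutes with $t$ and $z$, and the cubic relation reads $yz-zy=zx$. Thus
\begin{equation}\label{rules1}
yx=z-xy,\qquad y^2=t+xy,\qquad yz=z(y+x),\qquad zy=(y-x)z .
\end{equation}
From $tz=(y-x)z(y+x)=zy(y+x)$ and $yt=(y^2-yx)y=(t-z+2xy)y$ we also get
\begin{equation}\label{rules2}
tz-zt=z^2,\qquad yt=(t-z)y+2xt .
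\end{equation}
Consider the subalgebras $D\subset B\subset R$ of $A$ generated by $\{x\}$, $\{x,t\}$ and $\{x,t,z\}$. The rules show that $zA=Az$ and $zR=Rz$.

\begin{lemma}\label{basis}
The monomials $x^at^nz^iy^b$ with $a,b\in\{0,1\}$ and $n,i\geq0$ form a basis of $A$, and those with $b=0$ form a basis of $R$. In particular $A=R\oplus Ry$, $B\cong\kk[t,x]/(x^2)$, and $A$ is a free left $B$-module on the $z^iy^b$.
\end{lemma}

\begin{proof}
Since $Rz$ is an ideal of $R$, we have $R=B+Rz$, and so $R=\sum_iBz^i$. By \eqref{rules1}, $R+Ry$ is stable under right multiplication by $x$ and $y$, so it equals $A$. Hence the monomials span $A$. Their generating series is $(1+q)^2(1-q^2)^{-2}=(1-q)^{-2}$, so they form a basis.
\end{proof}

The periodic resolution of $D=\kk[x]/(x^2)$ shows that, for any $D$-bimodule $M$, $\Hy^\bullet(D,M)$ is the cohomology of
\[
M\xrightarrow{\ xm-mx\ }M\xrightarrow{\ xm+mx\ }M\xrightarrow{\ xm-mx\ }\cdots .
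\]
For $M=D\ox D$ this complex is exact in positive degrees, and its first kernel is spanned by $x\ox1+1\ox x$ and $x\ox x$.

\begin{lemma}\label{free}
The inclusion $B\subset A$ induces isomorphisms $\Hy^n(D,B)\cong\Hy^n(D,A)$ for $n\geq1$. Moreover,
\[
\{a\in A: xa=ax\}=R,\qquad \{a\in A:xa+ax=0\}=x\kk[t]\oplus[x,A].
\]
\end{lemma}

\begin{proof}
For $j=t^nz^i$, the $D$-bimodule generated by $jy$ is spanned by
\[
jy,\qquad xjy,\qquad xjy+jyx=jz,\qquad xjyx=xjz .
\]
As $j$ varies, these run exactly once through the basis monomials outside $B$. Thus $A=B\oplus F$, where $F$ is a free $D$-bimodule with $\Hy^0(D,F)=Rz$. All the assertions follow, because $\Hy^0(D,B)=B$ and $\Hy^1(D,B)=x\kk[t]$.
\end{proof}

For an $A$-bimodule $M$, define $\varphi\colon M\to M$ by
\[
\varphi(m)=(y-x)m+my .
\]
This is the first order change in $t$ when $y$ is replaced by $y+m$.

\begin{lemma}\label{key}
We have $A=R+\varphi(A)$, and the center of $A$ is $\kk$.
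\end{lemma}

\begin{proof}
Let $I=zA$. The ideal $I^i=Rz^i+Rz^iy$ is spanned by the basis monomials in which $z$ has exponent at least $i$. Take $j=t^nz^i$ and put $N=2n+i$. By \eqref{rules2}, $yt^n\equiv t^n(y+2nx)$ modulo $I$, and by \eqref{rules1}, $yz^i=z^i(y+ix)$. Hence, modulo $I^{i+1}$,
\begin{equation}\label{comm}
[y,j]\equiv Nxj,\qquad [y,xj]\equiv-2xjy ,
\end{equation}
the second congruence following from the first and $yx=z-xy$. Consequently
\[
\varphi(j)\equiv2jy+(N-1)xj,\qquad \varphi(jy)=\varphi(j)y\equiv2jt+(N+1)xjy .
\]
Since $xj$ and $jt$ lie in $R$, and $2$ and $N+1$ are invertible, we obtain $I^i\subset R+\varphi(A)+I^{i+1}$. So $A=R+\varphi(A)+I^i$ for all $i$. These subspaces are graded and $I^i$ starts in degree $2i$, which proves the first claim.

A nonzero homogeneous central element lies in $R$ by Lemma \ref{free}. Up to a scalar, it is therefore congruent to a single monomial $x^at^nz^i$ modulo $I^{i+1}$. Now \eqref{comm} forces $a=0$ and $N=0$, so the element has degree zero.
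\end{proof}

The following resolution of length one takes the place of the minimal resolution of $A$.

\begin{proposition}\label{omega}
The kernel $\Omega$ of the multiplication $A\ox_BA\to A$ has the free bimodule resolution
\[
0\to A\ox A\xrightarrow{\ \alpha\ }A\ox A\xrightarrow{\ \beta\ }\Omega\to0,
\]
where $\alpha(a\ox b)=a(y-x)\ox b+a\ox yb$ and $\beta(a\ox b)=ay\ox b-a\ox yb$.
\end{proposition}

\begin{proof}
The bimodule $\Omega$ is generated by the values of the derivation $a\mapsto a\ox1-1\ox a$. This derivation kills $x$, so $\beta$ is onto. It also kills $t=(y-x)y$, so $\beta\alpha=0$.

Left multiplication by $t=(y-x)y$ on $A$ is injective by Lemma \ref{basis}, hence so is left multiplication by $y$. Looking at the component of highest degree in the second tensor factor, we see that $\alpha$ is injective. Its cokernel thus has Hilbert series $(1-q)(1-q)^{-4}=(1-q)^{-3}$. By Lemma \ref{basis}, the series of $\Omega$ is $(1-q)^{-3}-(1-q)^{-2}=q(1-q)^{-3}$. Since $\beta$ has degree one, the surjection $\operatorname{coker}\alpha\to\Omega$ is bijective.
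\end{proof}

\section{Hochschild cohomology}\label{cohomology}

We begin in degree one. By \eqref{pres}, the assignment $x\mapsto a$, $y\mapsto b$ defines a derivation of $A$ if and only if
\begin{equation}\label{der}
xa+ax=0\qquad\text{and}\qquad[\varphi(b)-ay,\,x]+[t,a]=0 ,
\end{equation}
and then $t\mapsto\varphi(b)-ay$. For $a=0$ the condition is just $\varphi(b)\in R$, by Lemma \ref{free}.

From $tx=xt=xy^2$ we get $t^nx=xy^{2n}$. Hence $t^{n+1}=t^ny^2-xy^{2n+1}$, and by induction $t^{n+1}=y^{2n+2}-(n+1)xy^{2n+1}$. It follows that there are derivations $c$ and $s_n$, for $n\geq0$, with
\begin{equation}\label{cs}
\begin{aligned}
c(x)&=0,& c(y)&=x,& c(t)&=z,\\
s_n(x)&=(2n+1)xy^{2n}=(2n+1)t^nx,\quad& s_n(y)&=y^{2n+1},\quad& s_n(t)&=2t^{n+1}.
\end{aligned}
\end{equation}
Indeed, in each row the last entry equals $\varphi(b)-ay$, and \eqref{der} is then evident.

\begin{proposition}\label{h1}
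The classes of $c$ and of the $s_n$, $n\geq0$, form a basis of $\Hy^1(A,A)$.
\end{proposition}

\begin{proof}
By Lemma \ref{free}, a derivation sends $x$ into $x\kk[t]\oplus[x,A]$. After subtracting an inner derivation and a combination of the $s_n$, we may assume that it kills $x$. Evaluation at $y$ identifies the derivations killing $x$ with the graded space $K=\varphi^{-1}(R)$. By Lemma \ref{key}, for $d\geq-1$ the sequence
\[
0\to K_{d+1}\to A_{d+1}=R_{d+1}\oplus R_dy\xrightarrow{\ \varphi\ }A_{d+2}/R_{d+2}\cong R_{d+1}y\to0
\]
is exact, so $\dim K_{d+1}=\dim R_d$. Thus $K_0=0$, and $K_1=\kk x$ corresponds to $\kk c$. For $d\geq1$, the map $R_d\to K_{d+1}$, $r\mapsto[r,y]$, is injective because the center is $\kk$. It is therefore bijective, and the derivations coming from $K_{d+1}$ are inner. So our classes span.

Suppose that $\lambda c+\sum\lambda_ns_n$ is inner. Evaluating at $x$ gives $\lambda_n=0$ for all $n$, by Lemma \ref{free}. Then $\lambda x\in[y,A]$, and $\lambda=0$ by degree.
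\end{proof}

For the higher degrees we use a standard change of rings. Let $S\subset T$ be algebras, with $T$ free as a left $S$-module. The subcomplex $T\ox S^{\ox\bullet}\ox T$ of the bar resolution of $T$ computes $\Tor^S(T,T)$, so it is a free bimodule resolution of $T\ox_ST$. Therefore
\begin{equation}\label{change}
\Ext^n_{T^e}(T\ox_ST,M)=\Hy^n(S,M)
\end{equation}
for every $T$-bimodule $M$, and the multiplication $T\ox_ST\to T$ induces the restriction map $\Hy^n(T,M)\to\Hy^n(S,M)$.

\begin{proposition}\label{res}
For $M=A$ and for $M=\kk$, the restriction $\Hy^n(A,M)\to\Hy^n(B,M)$ is bijective when $n\geq2$.
\end{proposition}

\begin{proof}
By \eqref{change} there is an exact sequence
\[
\Ext_{A^e}^{n-1}(\Omega,M)\to\Hy^n(A,M)\to\Hy^n(B,M)\to\Ext_{A^e}^n(\Omega,M).
\]
In view of Proposition \ref{omega}, only injectivity for $n=2$ remains. Since $\Hy^2$ classifies square zero extensions, we must show that such an extension $0\to M\to\widetilde A\to A\to0$ splits if it splits over $B$.

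Let $\tilde x,\tilde t\in\widetilde A$ be the images of $x,t$ under a splitting over $B$. Let $\tilde y$ be any lift of $y$, and set $m=(\tilde y-\tilde x)\tilde y-\tilde t\in M$. Adding $m'\in M$ to $\tilde y$ adds $\varphi(m')$ to $m$. So we can arrange that $xm=mx$: for $M=A$ this is Lemma \ref{key}, and for $M=\kk$ it is automatic. Then $\tilde x^2=0$ and $(\tilde y-\tilde x)\tilde y=\tilde t+m$ commutes with $\tilde x$. By \eqref{pres}, $x\mapsto\tilde x$, $y\mapsto\tilde y$ defines a splitting.
\end{proof}

\begin{proposition}\label{coef}
For $n\geq2$, the map $\Hy^n(B,B)\to\Hy^n(B,A)$ is bijective and $\Hy^n(B,B\ox B)=0$.
\end{proposition}

\begin{proof}
As $B=D[t]$, multiplication by $t\ox1-1\ox t$ gives an exact sequence $0\to B\ox_DB\to B\ox_DB\to B\to0$. By \eqref{change} we obtain an exact sequence, natural in the $B$-bimodule $M$,
\[
\Hy^{n-1}(D,M)\to\Hy^{n-1}(D,M)\to\Hy^n(B,M)\to\Hy^n(D,M)\to\Hy^n(D,M).
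\]
The first claim follows from Lemma \ref{free} and the five lemma. The second holds because $B\ox B$ is a free $D$-bimodule.
\end{proof}

The cohomology of $B=\kk[t]\ox D$ is classical \cite{W}. Let $\partial=\partial_t$ and $\xi=x\partial_x$. Let $u$ be the $2$-cocycle of the deformation $x^2=\epsilon$, namely
\[
u(f_0+f_1x,\ g_0+g_1x)=f_1g_1\qquad(f_i,g_i\in\kk[t]).
\]
The periodic complex of $D$ with coefficients in $D$ has differentials $0$ and $2x$, and $u$ is the periodicity class, so $\Hy^\bullet(D,D)=(D[u]\ox\Lambda(\xi))/(xu,x\xi)$. Also $\Hy^\bullet(\kk[t],\kk[t])=\kk[t]\ox\Lambda(\partial)$. By the K\"unneth theorem, $\Hy^\bullet(B,B)$ is the graded tensor product of these two algebras. In particular it contains
\[
P=\kk[t,u]\ox\Lambda(\partial,\xi),\qquad |t|=0,\quad|\partial|=|\xi|=1,\quad|u|=2,
\]
as a subalgebra, and $\Hy^n(B,B)=P^n$ for $n\geq2$. We collect the results of this section.

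\begin{theorem}\label{spaces}
We have $\Hy^0(A,A)=\kk$ and $\Hy^1(A,A)=\kk c\oplus\bigoplus_{n\geq0}\kk s_n$. For $n\geq2$, the maps \eqref{zigzag} give an isomorphism $\Phi\colon\Hy^n(A,A)\to P^n$, where
\[
P^{2p}=\kk[t]\,u^p\oplus\kk[t]\,u^{p-1}\partial\xi,\qquad P^{2p+1}=\kk[t]\,u^p\xi\oplus\kk[t]\,u^p\partial\qquad(p\geq1).
\]
\end{theorem}

\section{The cup product}\label{product}

Call a cochain $f\colon A^{\ox n}\to A$ \emph{adapted} if $f(B^{\ox n})\subset B$. The derivations $s_n$ are adapted by \eqref{cs}, with
\begin{equation}\label{sB}
s_n|_B=2t^{n+1}\partial+(2n+1)t^n\xi .
\end{equation}

\begin{lemma}\label{adapted}
Every class in $\Hy^n(A,A)$, $n\geq2$, is represented by an adapted cocycle $f$, and its image under $\Phi$ is the class of $f|_B$. Cup products and Gerstenhaber brackets of adapted cochains are adapted, and both operations commute with restriction to $B$.
\end{lemma}

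\begin{proof}
Let $f$ be any $n$-cocycle. By Proposition \ref{coef} there is $h\colon B^{\ox(n-1)}\to A$ such that $f|_B-dh$ takes values in $B$. Extend $h$ linearly to $A^{\ox(n-1)}$. Then $f-dh$ is adapted. The description of $\Phi$ is its definition. The last assertion holds because both operations are defined by multiplying and composing cochains.
\end{proof}

From now on we identify $\Hy^n(A,A)$ with $P^n$ for $n\geq2$. The derivation $c$ is not adapted, and needs a separate argument.

\begin{theorem}\label{ring}
The subspace $\kk\oplus\bigoplus_n\kk s_n\oplus\Hy^{\geq2}(A,A)$ is a subalgebra of $\Hy^\bullet(A,A)$, which $\Phi$ and \eqref{sB} embed in the algebra $P$. The product of $c$ with any class of positive degree is zero.
\end{theorem}

\begin{proof}
The first statement follows from Lemma \ref{adapted}. For the second, note that $x\ox1+1\ox x$ commutes with $x$ in the bimodule $B\ox B$. So there is a derivation $e\colon B\to B\ox B$ with $e(x)=0$ and $e(t)=x\ox1+1\ox x$. Let $\pi\colon B\ox B\to A$ be the bimodule map $b\ox b'\mapsto byb'$. Since $c(t)=xy+yx$, we have $c|_B=\pi e$. If $f$ is an adapted cocycle of positive degree, then
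\[
(c\smile f)|_B=\pi\circ(e\smile f|_B).
\]
This is a coboundary, because $\Hy^{\geq2}(B,B\ox B)=0$. By Proposition \ref{res}, the class of $c\smile f$ is zero. Finally, $c\smile c=0$ by graded commutativity.
\end{proof}

\section{The Lie algebra $\Hy^1(A,A)$}\label{lie}

The first half of Theorem \ref{A} needs only Proposition \ref{h1}.

\begin{theorem}\label{vir}
The map $c\mapsto C$, $s_n\mapsto2L_n$ is an isomorphism of Lie algebras $\Hy^1(A,A)\to\Vir^+\oplus\mathfrak h$.
\end{theorem}

\begin{proof}
The bracket on $\Hy^1(A,A)$ is induced by the commutator of derivations. We have
\[
s_m(y^{2n+1})=(2n+1)s_{m+n}(y),\qquad s_m(xy^{2n})=(2m+2n+1)xy^{2m+2n}=s_{m+n}(x).
\]
So $s_ms_n$ agrees with $(2n+1)s_{m+n}$ on both generators, and $[s_m,s_n]=2(n-m)s_{m+n}$.

It remains to see that $c$ is central. It commutes with the Euler derivation $s_0$, since it preserves degrees. For $n\geq1$, the derivation $[c,s_n]$ has degree $2n$, so by Proposition \ref{h1} it is the sum of a multiple $\lambda s_n$ and an inner derivation. Pass to the quotient $A/(x)=\kk[y]$. There $c$ and the inner derivations induce zero, whereas $s_n$ induces $y^{2n+1}\partial_y\neq0$. Hence $\lambda=0$.
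\end{proof}

\section{The Lie modules $\Hy^n(A,A)$}\label{modules}

We use Gerstenhaber's theorem \cite{Ge} that the bracket is a graded derivation of the cup product in each variable.

\begin{proposition}\label{cacts}
The class $c$ acts by zero on $\Hy^n(A,A)$ for $n\geq2$.
\end{proposition}

\begin{proof}
Let $f\in\Hy^n(A,A)$. By Theorem \ref{ring}, both $c\smile u$ and $c\smile[f,u]$ vanish. Expanding $[f,c\smile u]=0$ thus gives $[f,c]\smile u=0$, and multiplication by $u$ is injective on $P$.
\end{proof}

\begin{theorem}\label{action}
For $m,n\geq0$ and $p\geq1$, the element $L_m=s_m/2$ acts on $\Hy^{2p}(A,A)$ and $\Hy^{2p+1}(A,A)$ by
\begin{align*}
[L_m,t^nu^p]&=(n-2pm-p)\,t^{n+m}u^p,\\
[L_m,t^nu^{p-1}\partial\xi]&=(n-(2p-1)m-p)\,t^{n+m}u^{p-1}\partial\xi,\\
[L_m,t^nu^p\xi]&=(n-2pm-p)\,t^{n+m}u^p\xi,\\
[L_m,t^nu^p\partial]&=(n-(2p+1)m-p-1)\,t^{n+m}u^p\partial-m(m+\tfrac12)\,t^{n+m-1}u^p\xi .
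\end{align*}
\end{theorem}

\begin{proof}
By Lemma \ref{adapted} we may compute in $\Hy^\bullet(B,B)$. For a derivation $\delta=f\partial+g\xi$ of $B$, with $f,g\in\kk[t]$, we have
\[
[\delta,t]=f,\qquad[\delta,\xi]=0,\qquad[\delta,\partial]=-f'\partial-g'\xi,\qquad[\delta,u]=-2gu .
\]
The first three are immediate. For the last, let $a_1,b_1\in\kk[t]$ be the coefficients of $x$ in $a,b\in B$. Then
\begin{align*}
[\delta,u](a,b)&=\delta(u(a,b))-u(\delta a,b)-u(a,\delta b)\\
&=f(a_1b_1)'-(fa_1'+ga_1)b_1-a_1(fb_1'+gb_1)=-2ga_1b_1 .
\end{align*}
Now take $f=t^{m+1}$ and $g=(m+\frac12)t^m$, as in \eqref{sB}, and apply the Leibniz rule.
\end{proof}

Together with Proposition \ref{cacts}, the first two formulas give the decomposition of $\Hy^{2p}(A,A)$, and the last two give the exact sequence for $\Hy^{2p+1}(A,A)$. This completes the proof of Theorem \ref{A}.

\begin{remark}
The elements
\[
t_n^{2p}=t^nu^{p-1}\partial\xi,\qquad u_n^{2p}=t^nu^p+n\,t_n^{2p},\qquad v_n^{2p+1}=t^nu^p\partial,\qquad w_n^{2p+1}=t^nu^p\xi
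\]
satisfy the product formulas proved in \cite[Section 5]{RS} and the even degree bracket formulas of \cite[Section 7]{RS}. For example,
\[
[s_m,u_n^{2p}]=2(n-2pm-p)\,u_{n+m}^{2p}+2pm(2m+1)\,t_{n+m}^{2p}.
\]
The odd degree formulas in the arXiv version of \cite{RS} agree with ours once $s_m$ is read there as $s_m/2$ and the $w_n^{2p+1}$ are rescaled by a constant.
\end{remark}

\begin{remark}
It is also shown in \cite{RS} that the modules $V^+_{a,b}$ of Theorem \ref{A}, for which $a$ and $b$ are negative integers, are indecomposable and determine $a$. Both facts can be seen quickly. The eigenvalues of $L_0$ are distinct, so a nonzero submodule contains some $v_n$, and hence $v_{n+m}$ for all large $m$. Thus any two nonzero submodules meet. The kernel of $L_0$ is spanned by $v=v_{-b}$, and $a$ is determined by $L_2v\neq0$ and $2L_1^2v=(1+a)L_2v$.
\end{remark}

\section{The Yoneda algebra of $A$}\label{yoneda}

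Let $\eta\in\E^1(D)$ and $\theta\in\E^1(\kk[t])$ be dual to $x$ and $t$. Then $\E(D)=\kk[\eta]$ and $\E(\kk[t])=\Lambda(\theta)$, and the K\"unneth theorem gives
\[
\E(B)=\kk\langle\eta,\theta\rangle/(\theta^2,\ \theta\eta+\eta\theta),
\]
with basis $\eta^n,\theta\eta^{n-1}$ in each degree $n\geq1$.

\begin{proof}[Proof of Theorem \ref{B}]
The restriction $\E(A)\to\E(B)$ is a morphism of algebras, and it is bijective in degrees at least two by Proposition \ref{res}. Let $\eta,\omega_1$ be the basis of $\E^1(A)$ dual to $x,y$. Since $t$ has degree two in $A$, these classes restrict to $\eta$ and $0$. Let $\omega_2\in\E^2(A)$ be the class that restricts to $\theta\eta$. The stated relations hold after restriction, hence they hold in $\E(A)$. The algebra they define is spanned by
\begin{equation}\label{ybasis}
\omega_1,\qquad\eta^n,\qquad\omega_2\eta^n\qquad(n\geq0),
\end{equation}
and these elements form a basis of $\E(A)$, by the description of $\E(B)$. So the relations are complete.
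\end{proof}

\section{The Yoneda algebra of the bosonization}\label{smash}

A generator $g$ of $\ZZ$ acts on $A$ by $gx=-x$ and $gy=x-y$. The smash product $A\#\kk\ZZ$ is the bosonization of the Nichols algebra $A$, so it is a Hopf algebra \cite{AAH}. We use two general results. The Yoneda algebra of a Hopf algebra is graded commutative \cite{SA}. There is a multiplicative spectral sequence, converging as an algebra \cite{Ne},
\[
E_2^{p,q}=\Hy^p(\ZZ,\E^q(A))\ \Longrightarrow\ \E^{p+q}(A\#\kk\ZZ).
\]
It degenerates at $E_2$, since $\Hy^\bullet(\ZZ,M)$ consists of the kernel and the cokernel of $g-1$, in degrees $0$ and $1$.

\begin{proof}[Proof of Theorem \ref{C}]
The grading of $A$ gives $\E(A)$ a second grading, which we call weight. Restriction to $B$ preserves it, so $\eta,\omega_1,\omega_2$ have weights $1,1,3$. As $-g$ is unipotent on $A_1$, the operator $(-1)^wg$ is unipotent on the part of weight $w$ of the bar complex, and hence on that of $\E(A)$. Thus $g-1$ is invertible in odd weight, and that part contributes nothing to $E_2$.

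By \eqref{ybasis} and Theorem \ref{B}, the subalgebra of even weight is $\kk[\eta^2]\ox\Lambda(\omega_2\eta)$. It has dimension at most one in each cohomological degree, so the unipotent operator $g$ is the identity on it. Therefore
\[
E_\infty=E_2=\Lambda(\varepsilon)\ox\kk[\eta^2]\ox\Lambda(\omega_2\eta),
\]
where $\varepsilon$ spans $\Hy^1(\ZZ,\kk)$. Lift the three generators, which have degrees $1$, $2$ and $3$, to $\E(A\#\kk\ZZ)$. By graded commutativity, the lifts define a morphism from the free graded commutative algebra on three such generators. It induces an isomorphism onto $E_\infty$, and the filtration is finite, so it is an isomorphism. The generator of degree three does not lie in the subalgebra generated by the other two, so $A\#\kk\ZZ$ is not $\mathcal K_2$.
\end{proof}

\begin{thebibliography}{ABBSV}

\bibitem[AAH]{AAH} N. Andruskiewitsch, I. Angiono and I. Heckenberger, \emph{On finite GK-dimensional Nichols algebras over abelian groups}, Mem. Amer. Math. Soc. 271 (2021), no. 1329.

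\bibitem[ABDF]{ABDF} N. Andruskiewitsch, D. Bagio, S. Della Flora and D. Fl\^ores, \emph{Representations of the super Jordan plane}, arXiv:1707.08669.

\bibitem[AD]{AD} N. Andruskiewitsch and F. Dumas, \emph{On the super Jordan plane}, arXiv:2509.01918.

\bibitem[ABBSV]{ABBSV} W. de Araujo, D. Bagio, R. Baltazar, A. Santana and R. Vinciguerra, \emph{The automorphism group of the super Jordan plane}, arXiv:2611.19704.

\bibitem[Be]{Be} G. M. Bergman, \emph{The diamond lemma for ring theory}, Adv. Math. 29 (1978), 178--218.

\bibitem[CaSh]{CaSh} T. Cassidy and B. Shelton, \emph{Generalizing the notion of Koszul algebra}, Math. Z. 260 (2008), 93--114.

\bibitem[CLMS]{CLMS} C. Cibils, M. Lanzilotta, E. N. Marcos and A. Solotar, \emph{Jacobi--Zariski long nearly exact sequences for associative algebras}, arXiv:2009.05017.

\bibitem[Ge]{Ge} M. Gerstenhaber, \emph{The cohomology structure of an associative ring}, Ann. of Math. 78 (1963), 267--288.

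\bibitem[Ka]{Ka} A. Kaygun, \emph{Jacobi--Zariski exact sequence for Hochschild homology and cyclic (co)homology}, arXiv:1103.4377.

\bibitem[Lu]{Lu} T. Lu, \emph{Prime spectrum and representations of the super Jordan plane}, arXiv:2606.31731.

\bibitem[Ne]{Ne} C. Negron, \emph{Spectral sequences for the cohomology rings of a smash product}, J. Algebra 433 (2015); arXiv:1401.3551.

\bibitem[RS]{RS} S. Reca and A. Solotar, \emph{Homological invariants relating the super Jordan plane to the Virasoro algebra}, J. Algebra 507 (2018); arXiv:1707.05345.

\bibitem[SA]{SA} M. Su\'arez-\'Alvarez, \emph{The Hilton--Eckmann argument for the anti-commutativity of cup products}, Proc. Amer. Math. Soc. 132 (2004), 2241--2246.

\bibitem[W]{W} S. J. Witherspoon, \emph{Hochschild cohomology for algebras}, Grad. Stud. Math. 204, Amer. Math. Soc., 2019.

\end{thebibliography}

\end{document}
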